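\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=15.2cm,textheight=23.2cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\HH}{\underline H}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
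\numberwithin{equation}{section}

\begin{document}

\title{The Mokobodzki Condition in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60G07; Secondary 60H10, 60G48, 28B20, 91G15}
\keywords{Mokobodzki condition; semimartingale selection; random convex set; mean variation; Bichteler--Dellacherie theorem}

\begin{abstract}
We determine when an adapted family of closed convex subsets of $\R^d$ contains a semimartingale. The sets may be unbounded and may have empty interior. From their support functions we build a supermartingale which bounds from below the conditional mean variation of every selection. We prove that one selection attains this bound within the factor $4$, at all times and in every dimension. This yields dimension-free two-sided estimates of the minimal $\HH^p$-norm for all $p\ge1$, and a Bichteler--Dellacherie theorem for convex sets. We also give an explicit selection, and show that neither normal reflection nor the comparison of a bounded number of sets at a time can solve the problem in the plane.
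\end{abstract}

\maketitle

\section{Introduction}

The Mokobodzki condition asks for a semimartingale that stays between two given barriers. It is the standard hypothesis in the study of Dynkin games and doubly reflected BSDEs \cite{Bis,CK}. For systems of equations, the interval between the barriers becomes a moving convex set $D_t\subset\R^d$, and the existence theorem of \cite{KRS} starts from the assumption that this set contains a semimartingale. The same object appears as a price system in markets with transaction costs \cite{KM}. Klimsiak and Rzymowski \cite{KR} recently expressed the one-dimensional condition in terms of the barriers. To our knowledge, no criterion has been available for general convex sets in dimension $d\ge2$.

In this paper we give such a criterion, both with and without integrability. It applies to every adapted family $D$ of nonempty closed convex sets whose graph is closed from the right. Let $\sigma_t(k)=\sup_{x\in D_t}k\cdot x$. To a bounded adapted step process $H$, with $H_{0-}=0$, we attach the random variable
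\[
G(H):=-\sum_{t\le T}\sigma_t(\Delta H_t).
\]
It is the cash received by a trader who holds the position $H$ and always deals at the worst price in $D_t$. With $1/p+1/q=1$, we define
\begin{align*}
\Var_p(D)&:=\sup\big\{\E G(H):\ \|\textstyle\sup_t|H_t|\,\|_{L^q}\le1\big\},\\
V_t&:=\esssup\big\{\E(G(H)|\F_t):\ |H|\le1,\ H=0\text{ on }[0,t)\big\}.
\end{align*}
Precise definitions are given in Section \ref{sec.set}. For a process $X$, let $R_t(X)$ be Rao's mean variation on $[t,T]$, computed conditionally on $\F_t$. Every integrable selection $Y$ of $D$ satisfies $V_t\le R_t(Y)$. Our main result (Theorem \ref{th.main}) states that, whenever $\Var_1(D)<\infty$, there is a c\`adl\`ag selection $X$ with
\begin{equation}\label{eq.intro}
V_t\le R_t(X)\le 4V_t\qquad\text{for every }t\in[0,T].
\end{equation}
Thus one semimartingale is nearly optimal from every starting time, with a constant that depends neither on $d$ nor on the sets. Moreover, $\Var_1(D)$ is exactly the least mean variation of a selection.

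Two characterizations follow. The first is quantitative (Theorem \ref{th.Hp}): for $p>1$,
\[
\inf_{Y\in D}\|Y\|_{\HH^p}\asymp_p\Var_p(D),
\]
with constants independent of $d$. The same holds for $p=1$ under a necessary uniform integrability condition, and the process in \eqref{eq.intro} serves for all $p$ at once. The second requires no moments (Theorem \ref{th.BD}):
\[
D\text{ contains a semimartingale}\iff\{G(H):|H|\le1\}\text{ is bounded above in probability}.
\]
When the sets are points, this is the Bichteler--Dellacherie theorem. By a related argument, we show that long-only portfolios give no unbounded profit exactly when $D$ contains a price process with a supermartingale deflator (Theorem \ref{th.long}). We also construct a selection by an explicit formula, with $2(d+1)$ in place of $4$ in \eqref{eq.intro} (Theorem \ref{th.expl}).

For $D_t=[L_t,U_t]$, Theorem \ref{th.Hp} estimates the same infimum as \cite{KR}, where earlier results of Pham and Zhang \cite{PZ} were extended. K\"uhn and Molitor \cite[Theorem 2.7]{KM} obtained a semimartingale between the bid and ask prices of one asset from a long-only condition. Theorem \ref{th.long} treats any number of assets and gives an equivalence. Its frictionless case goes back to Kardaras and Platen \cite{KP}, and supermartingale price systems under transaction costs appear in \cite{BCKM}. The proofs in \cite{KR} and \cite{KM} use the value of a Dynkin game, that is, the solution of a reflected BSDE, and the functional of \cite{KR} compares the barriers at pairs of times. Neither feature survives in the plane. Section \ref{sec.ex} shows that the normally reflected solution may fail to be a semimartingale although a selection of finite variation exists, and that comparing $m$ sets at a time is insufficient for every $m$.

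Obtaining prices by separating trading strategies is a classical idea \cite{JK}, as is the description of quasimartingales by linear functionals (see \cite{DM,PeP}). The new ingredient is Proposition \ref{prop.key}, which dominates $\E G(H)$ by a seminorm built from $V$. This seminorm makes the separating functional countably additive and controls it at all times simultaneously. The random geometric scale in its proof is a device from approximation algorithms \cite{GK}. The explicit formula is inspired by Bismut's pair of supermartingales \cite{Bis} and by Sellke's functional Steiner point \cite{Sel} (see also \cite{AGGT}).

\section{Setting and notation}\label{sec.set}

We fix $T>0$, $d\ge1$ and a filtered probability space $(\Omega,\F,\mathbb F,\PP)$ with the usual conditions. We write $\E_t$ for $\E(\cdot|\F_t)$, $|x|$ for the Euclidean norm, and $\sgn x=x/|x|$, where $\sgn0$ is a fixed unit vector. The exponent conjugate to $p\in[1,\infty)$ is $q$. A \emph{partition} of $[t,T]$ is a deterministic sequence $\pi=\{t=t_0<\dots<t_n=T\}$. We put $\mathbb T:=\{rT:\ r\in[0,1]\text{ rational}\}$.

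Let $X=X_0+A+M$ be the canonical decomposition of an $\R^d$-valued special semimartingale, and let $|A|$ be the variation of the predictable part. As in \cite{KR},
\[
\|X\|_{\HH^p}:=\big\|\sup_t|X_t|\big\|_{L^p}+\big\||A|_T\big\|_{L^p}\quad(p>1),\qquad
\|X\|_{\HH^1}:=\sup_\tau\E|X_\tau|+\E|A|_T,
\]
where $\tau$ ranges over stopping times with values in $[0,T]$. The space $\HH^p$ consists of the processes with finite norm, which for $p=1$ are also required to be of class (D). Put $\Gamma(X):=|X_T|+|A|_T$. If $X$ is of class (D) and $\E|A|_T<\infty$, then $M$ is a uniformly integrable martingale and $|X_\tau|\le\E(\Gamma(X)|\F_\tau)$. By Doob's inequality, in this case
\begin{equation}\label{eq.Gamma}
\|\Gamma(X)\|_{L^p}\le\|X\|_{\HH^p}\le\kappa_p\|\Gamma(X)\|_{L^p},\qquad \kappa_1=2,\quad\kappa_p=q+1\ \ (p>1).
\end{equation}

For an adapted process $X$ with integrable values, and a partition $\pi$ of $[t,T]$, let
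\[
S_\pi(X):=\sum_{i<n}\big|\E_{t_i}(X_{t_{i+1}}-X_{t_i})\big|+|X_T|,\qquad R_t(X):=\esssup_\pi\E_tS_\pi(X).
\]
Refining $\pi$ does not decrease $\E_tS_\pi(X)$. Hence $\Var(X):=\E R_0(X)=\sup_\pi\E S_\pi(X)$ is Rao's mean variation. By Rao's theorem and the Doob--Meyer decomposition, a c\`adl\`ag $X$ with $\Var(X)<\infty$ is a special semimartingale with $\E|A|_T<\infty$ (see \cite{Rao} and \cite[Chapter III]{Pro}).

\begin{definition}
A \emph{region} is a family $D=(D_t)_{t\le T}$ of nonempty closed convex random subsets of $\R^d$ such that
\begin{enumerate}
\item[(a)] $\dist(x,D_t)$ is $\F_t$-measurable for all $x\in\R^d$ and $t\le T$;
\item[(b)] almost surely, $t_n\downarrow t$, $x_n\in D_{t_n}$ and $x_n\to x$ imply $x\in D_t$.
\end{enumerate}
A \emph{selection} of $D$ is an adapted c\`adl\`ag process $X$ such that, almost surely, $X_t\in D_t$ for all $t\le T$.
\end{definition}

From now on $D$ is a region. Condition (b) holds for intervals with right-continuous barriers, and more generally when $D$ is right-continuous in the Hausdorff metric. A terminal value $\xi$ can be prescribed by replacing $D_T$ with $\{\xi\}$.

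Let $\sigma_t$ be the support function of $D_t$, and $\Pi_t$ the metric projection onto $D_t$. Both map $\F_t$-measurable vectors to $\F_t$-measurable variables \cite[Chapter 14]{RW}.

\begin{definition}
A \emph{strategy} is a process $H=\sum_{i=0}^nk_i\one_{[t_i,T]}$, where $\{t_i\}$ is a partition of $[0,T]$ and $k_i\in L^\infty(\F_{t_i};\R^d)$. Strategies form a vector space $\mathcal E$. We put $H_{0-}=0$, so that $\Delta H_{t_i}=k_i$, and $H^*_t:=\max_{s\le t}|H_s|$, $H^*_{0-}=0$. A strategy is \emph{admissible} if each $\sigma_{t_i}(k_i)$ is bounded above by a constant. Its \emph{cash flow} is
\[
G(H):=-\sum_{i=0}^n\sigma_{t_i}(k_i).
\]
We denote by $\A$ the set of admissible strategies, and by $\A_t$ the set of $H\in\A$ with $H^*_T\le1$ and $H=0$ on $[0,t)$.
\end{definition}

The set $\A$ is a convex cone, which is unchanged when $\PP$ is replaced by an equivalent measure. On $\A$ the map $G$ is superadditive and positively homogeneous, and each $G(H)$ is finite and bounded below. We set
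\[
\Var_p(D):=\sup\{\E G(H):H\in\A,\ \|H^*_T\|_{L^q}\le1\},\qquad V_t:=\esssup_{H\in\A_t}\E_tG(H).
\]
By homogeneity, if $\Var_p(D)<\infty$, then
\begin{equation}\label{eq.hom}
\E G(H)\le\Var_p(D)\,\|H^*_T\|_{L^q},\qquad H\in\A.
\end{equation}
Suppose that $H\in\mathcal E$ vanishes on $[0,t)$ and jumps only at the points of a partition $\pi$ of $[t,T]$. For any process $X$, summation by parts gives
\begin{equation}\label{eq.abel}
G_X(H):=-\sum_{i\le n}\Delta H_{t_i}\cdot X_{t_i}=\sum_{i<n}H_{t_i}\cdot(X_{t_{i+1}}-X_{t_i})-H_T\cdot X_T.
\end{equation}
If $X$ is a selection, then $G\le G_X$ on $\A$. Therefore
\begin{equation}\label{eq.lower}
V_t\le R_t(X)\qquad\text{for every selection $X$ with integrable values}.
\end{equation}

\section{Preliminary estimates}

We use three classical facts.

\smallskip\noindent
(F1) \emph{Let $N$ be a seminorm on a vector space, and let $g\le N$ be a real, superadditive, positively homogeneous function on a convex cone $C\ni0$. Then there is a linear functional $\ell$ with $|\ell|\le N$ everywhere and $\ell\ge g$ on $C$.} This is the Hahn--Banach theorem for the sublinear functional $x\mapsto\inf_{y\in C}(N(x+y)-g(y))$.

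\smallskip\noindent
(F2) (Yosida--Hewitt \cite{YH}.) \emph{A bounded linear functional $\mu$ on $L^\infty(\F_t;\R^d)$ has a unique decomposition $\mu(k)=\E(k\cdot x)+\nu(k)$, with $x\in L^1(\F_t;\R^d)$ and $\nu$ singular. Singular means that there are $F_m\in\F_t$, increasing to $\Omega$ a.s., such that $\nu(k\one_{F_m})=0$ for all $k$ and $m$. One has $\|\mu\|=\E|x|+\|\nu\|$. If $d=1$ and $\mu\ge0$, both parts are nonnegative.} We call $x$ the \emph{density} of $\mu$.

\smallskip\noindent
(F3) (Yan \cite{Yan}.) \emph{Let $\mathcal K\subset L^\infty$ be convex, with $0\in\mathcal K$ and $\lim_{c\to\infty}\sup_{\xi\in\mathcal K}\PP(\xi>c)=0$. Then $\sup_{\xi\in\mathcal K}\E^\QQ\xi<\infty$ for some $\QQ\sim\PP$.} Yan's hypothesis is that, for each $F$ with $\PP(F)>0$, some $c\one_F$ with $c>0$ lies outside the $L^1$-closure of $\mathcal K-L^\infty_+$. It holds here, because membership in this closure implies $\sup_{\xi\in\mathcal K}\PP(\xi>c/2)\ge\PP(F)$.

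\begin{lemma}\label{lem.in}
Let $x$ be an $\F_t$-measurable vector, let $z\in L^1(\F_t)$ be strictly positive, and let $F_m\in\F_t$ increase to $\Omega$ a.s. Suppose that
\[
\E\big[z\,(k\cdot x-\sigma_t(k))\big]\le0
\]
for every $\F_t$-measurable $k$ which vanishes outside some $F_m$ and for which $k$, $k\cdot x$ and $\sigma_t(k)$ are bounded. Then $x\in D_t$ a.s.
\end{lemma}

\begin{proof}
Take $k=(x-\Pi_tx)\one_F$ with $F=F_m\cap\{|x|+|\Pi_tx|\le m\}$. Then $\sigma_t(k)=k\cdot\Pi_tx$, so $\E[z|x-\Pi_tx|^2\one_F]\le0$. Let $m\to\infty$.
\end{proof}

\begin{lemma}\label{lem.reg}
Let $X$ be adapted with integrable values. Suppose that $\Var(X)<\infty$ and that $X_t\in D_t$ a.s.\ for each $t$. Then
\[
\widehat X_t:=\lim_{s\downarrow t,\ s\in\mathbb T}X_s\quad(t<T),\qquad\widehat X_T:=X_T,
\]
defines a selection, and $R_t(\widehat X)\le R_t(X)$ a.s.\ for each $t$.
\end{lemma}

\begin{proof}
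Write $R=R(X)$. Then $R_t\ge|X_t|$, and $R_s\ge|\E_s(X_t-X_s)|+\E_sR_t$ for $s<t$. Hence $R$ and $R+X^j$, $j\le d$, are nonnegative supermartingales. It follows that $X$ has a.s.\ finite one-sided limits along $\mathbb T$, and that the right limits hold also in $L^1$. Thus $\widehat X$ is adapted and c\`adl\`ag. It is a selection by property (b) of a region.

Fix $t<T$, $F\in\F_t$ and a partition $\pi$ of $[t,T]$. Choose $s_i\in\mathbb T\cap(t_i,t_{i+1})$ for $i<n$, and put $s_n=T$. By Jensen's inequality,
\[
\E\,\one_F\Big(\sum_{i<n}|\E_{t_i}(X_{s_{i+1}}-X_{s_i})|+|X_T|\Big)\le\E\one_FR_{s_0}\le\E\one_FR_t.
\]
Letting $s_i\downarrow t_i$ gives $\E\one_FS_\pi(\widehat X)\le\E\one_FR_t$, as required.
\end{proof}

\begin{lemma}\label{lem.V}
Suppose that $\Var_1(D)<\infty$.
\begin{enumerate}
\item[(i)] $V$ is a nonnegative supermartingale and $\E V_0=\Var_1(D)$.
\item[(ii)] If $t_0<\dots<t_n$ and $0\le b_i\in L^\infty(\F_{t_i})$, then
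\[
\E\sum_ib_iV_{t_i}\le\sup\Big\{\E G(H):H\in\A,\ H^*_T\le\sum_ib_i\Big\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $0\in\A_t$. If $H,K\in\A_t$ and $F\in\F_t$, then $\one_FH+\one_{F^c}K$ belongs to $\A_t$ and has cash flow $\one_FG(H)+\one_{F^c}G(K)$. So there are $H^{t,m}\in\A_t$ with $0\le\E_tG(H^{t,m})\uparrow V_t$. Since $\A_t\subset\A_s$ for $s\le t$, monotone convergence gives (i). For (ii), take $H=\sum_ib_iH^{t_i,m}$, note that $G(H)\ge\sum_ib_iG(H^{t_i,m})$, and let $m\to\infty$.
\end{proof}

\begin{proposition}\label{prop.key}
Suppose that $\Var_1(D)<\infty$. Then
\[
N(H):=\E\sum_{t\le T}V_t\,\Delta H^*_t
\]
is a seminorm on $\mathcal E$, and
\begin{equation}\label{eq.key}
\E G(H)\le(e+1)N(H),\qquad H\in\A.
\end{equation}
\end{proposition}

\begin{proof}
Let $\{t_i\}$ be a partition of $[0,T]$ containing the jump times of $H$. With the convention $V_{t_{n+1}}=0$,
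\[
N(H)=\E\sum_{i\le n}\big(V_{t_i}-\E_{t_i}V_{t_{i+1}}\big)H^*_{t_i}.
\]
The weights are nonnegative by Lemma \ref{lem.V}, so $N$ is a seminorm.

Now let $H\in\A$. For $a>0$ put
\[
\rho(a):=\inf\{t:H^*_t>a\},\qquad g(a):=\sum_i\E\big[V_{t_i}\one_{\{\rho(a)=t_i\}}\big],
\]
with $\inf\emptyset=\infty$. Since $\{\rho(a)=t_i\}=\{H^*_{t_i-}\le a<H^*_{t_i}\}$, we have $\int_0^\infty g(a)\,da=N(H)$.

Fix $u\in[0,1)$. For $j\in\mathbb Z$, put $a_j=e^{j+u}$ and $\rho_j=\rho(a_j)$, and collect the trades made during $[\rho_j,\rho_{j+1})$:
\[
H^j:=\sum_i\one_{\{a_j<H^*_{t_i}\le a_{j+1}\}}\Delta H_{t_i}\one_{[t_i,T]}\in\A.
\]
This strategy vanishes before $\rho_j$, equals $H-H_{\rho_j-}$ on $[\rho_j,\rho_{j+1})$, and makes no later trade. Hence $|H^j|\le a_{j+1}+a_j=(e+1)a_j$. In particular, $((e+1)a_j)^{-1}\one_{\{\rho_j=t_i\}}H^j\in\A_{t_i}$ for each $i$, and the definition of $V$ gives
\[
\E G(H^j)\le(e+1)a_j\,g(a_j).
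\]
Each nonzero trade of $H$ belongs to exactly one $H^j$, so $G(H)=\sum_jG(H^j)$. The variables $-\sigma_{t_i}(\Delta H_{t_i})$ are bounded below, which allows us to take expectations term by term. We obtain
\[
\E G(H)\le(e+1)\sum_{j\in\mathbb Z}e^{j+u}g(e^{j+u}).
\]
The integral of the last sum over $u\in[0,1)$ equals $\int_0^\infty g(a)\,da$. This proves \eqref{eq.key}.
\end{proof}

\section{The multidimensional Mokobodzki estimate}

By \eqref{eq.lower}, a selection of finite mean variation can exist only if $\Var_1(D)<\infty$. The next theorem gives the converse.

\begin{theorem}\label{th.main}
Suppose that $\Var_1(D)<\infty$.
\begin{enumerate}
\item[(i)] There is a semimartingale selection $X$ such that
\begin{equation}\label{eq.main}
V_t\le R_t(X)\le4V_t\quad\text{a.s., for every }t\in[0,T].
\end{equation}
In particular, $R_t(X)\le4R_t(Y)$ for every selection $Y$ with integrable values.
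\item[(ii)] There is a semimartingale selection $X'$ with $\Var(X')=\Var_1(D)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq.lower}, Lemma \ref{lem.reg} and Rao's theorem, it suffices to find adapted processes that lie in $D_t$ a.s.\ for each $t$ and satisfy the upper bounds. No path regularity is needed.

{\bf Step 1.} Since $e+1<4$, Proposition \ref{prop.key} and (F1) provide a linear functional $\ell$ on $\mathcal E$ with
\begin{equation}\label{eq.ell}
|\ell|\le4N\ \text{ on }\mathcal E,\qquad\ell\ge\E G\ \text{ on }\A.
\end{equation}
For $k\in L^\infty(\F_t;\R^d)$ we have $|\ell(k\one_{[t,T]})|\le4\E[V_t|k|]$. By the duality between $L^1(V_t\,d\PP)$ and $L^\infty$, there is an $\F_t$-measurable $X_t$, with $|X_t|\le4V_t$, such that
\[
\ell(k\one_{[t,T]})=-\E(k\cdot X_t).
\]
Thus $\ell=\E G_X$ on $\mathcal E$. If $\sigma_t(k)$ is bounded, then $k\one_{[t,T]}\in\A$, and \eqref{eq.ell} gives $\E(k\cdot X_t)\le\E\sigma_t(k)$. By Lemma \ref{lem.in}, $X_t\in D_t$ a.s.

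{\bf Step 2.} Fix $F\in\F_t$ and a partition $\pi$ of $[t,T]$. Let $H$ vanish on $[0,t)$, and put
\[
H=\one_F\sgn\E_{t_i}(X_{t_{i+1}}-X_{t_i})\ \text{ on }[t_i,t_{i+1}),\qquad H_T=-\one_F\sgn X_T.
\]
Then $H^*=\one_F\one_{[t,T]}$, so $N(H)=\E\one_FV_t$. By \eqref{eq.abel} and \eqref{eq.ell},
\[
\E\one_FS_\pi(X)=\E G_X(H)=\ell(H)\le4\,\E\one_FV_t.
\]
Hence $R_t(X)\le4V_t$, and (i) is proved.

{\bf Step 3.} For (ii), let $v=\Var_1(D)$. By \eqref{eq.hom} and (F1), there is a linear $\ell'$ with $|\ell'(H)|\le v\|H^*_T\|_{L^\infty}$ on $\mathcal E$ and $\ell'\ge\E G$ on $\A$. Define $\mu_t(k):=-\ell'(k\one_{[t,T]})$ on $L^\infty(\F_t;\R^d)$. Let $X'_t$ be its density and $\nu_t$ its singular part. Lemma \ref{lem.in}, with the sets $F_m$ associated with $\nu_t$, shows that $X'_t\in D_t$ a.s.

Fix a partition $\pi$ of $[0,T]$. For a strategy with jumps in $\pi$,
\[
\ell'(H)=\sum_{i<n}(\mu_{t_{i+1}}-\mu_{t_i})(H_{t_i})-\mu_T(H_T).
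\]
The values $H_{t_i}$ can be chosen independently in the unit balls of $L^\infty(\F_{t_i};\R^d)$. Therefore
\begin{equation}\label{eq.mu}
\sum_{i<n}\big\|\mu_{t_{i+1}}|_{\F_{t_i}}-\mu_{t_i}\big\|+\|\mu_T\|\le v.
\end{equation}
Let $y_i$ be the density and $\nu'_i$ the singular part of $\nu_{t_{i+1}}|_{\F_{t_i}}$. Then $\E|y_i|+\|\nu'_i\|\le\|\nu_{t_{i+1}}\|$, and by (F2),
\begin{align*}
\big\|\mu_{t_{i+1}}|_{\F_{t_i}}-\mu_{t_i}\big\|
&=\E\big|\E_{t_i}(X'_{t_{i+1}}-X'_{t_i})+y_i\big|+\|\nu'_i-\nu_{t_i}\|\\
&\ge\E\big|\E_{t_i}(X'_{t_{i+1}}-X'_{t_i})\big|+\|\nu_{t_i}\|-\|\nu_{t_{i+1}}\|.
\end{align*}
Since $\|\mu_T\|=\E|X'_T|+\|\nu_T\|$, the singular terms in \eqref{eq.mu} telescope, and $\E S_\pi(X')\le v$.
\end{proof}

For $\delta\ge0$, put
\[
w(\delta):=\sup\{\E G(H):H\in\A_0,\ \PP(H^*_T>0)\le\delta\}.
\]

\begin{theorem}\label{th.Hp}
For $p>1$, the region $D$ has a selection in $\HH^p$ if and only if $\Var_p(D)<\infty$. It has a selection in $\HH^1$ if and only if $\Var_1(D)<\infty$ and $w(0+)=0$. Whenever the relevant condition holds, every selection $X$ satisfying \eqref{eq.main} belongs to $\HH^p$, and
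\begin{equation}\label{eq.Hp}
\Var_p(D)\le\inf_Y\|Y\|_{\HH^p}\le\|X\|_{\HH^p}\le4p\kappa_p\Var_p(D),
\end{equation}
where $Y$ ranges over the selections in $\HH^p$.
\end{theorem}

\begin{proof}
Let $Y\in\HH^p$ be a selection. Its martingale part does not contribute to the expectation of the sum in \eqref{eq.abel}. Hence
\[
\E G(H)\le\E G_Y(H)\le\E[H^*_T\,\Gamma(Y)],\qquad H\in\A.
\]
This gives $\Var_p(D)\le\|Y\|_{\HH^p}$ and $w(0+)=0$.

We turn to the converse. If $p>1$ and $\Var_p(D)<\infty$, then \eqref{eq.hom} gives $w(\delta)\le\delta^{1/q}\Var_p(D)$. So in all cases $\Var_1(D)=w(1)<\infty$ and $w(0+)=0$. Let $X=X_0+A+M$ satisfy \eqref{eq.main}.

{\bf Step 1.} We show that $X$ is of class (D). Let $\tau$ be a stopping time with finitely many values $t_i$, and let $F\in\F_\tau$. We have $|X_t|\le R_t(X)\le4V_t$. Lemma \ref{lem.V}(ii), with $b_i=\one_{F\cap\{\tau=t_i\}}$, gives
\[
\E\one_F|X_\tau|\le4w(\PP(F)).
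\]
Taking first $F=\Omega$ and then $F=\{|X_\tau|>c\}$, we see that these variables $X_\tau$ are uniformly integrable. Right-continuity extends this to all stopping times. Since $\E|A|_T<\infty$, the process $M$ is a uniformly integrable martingale.

{\bf Step 2.} We claim that
\begin{equation}\label{eq.pot}
\E_t\big(|A|_T-|A|_t+|X_T|\big)\le4V_t.
\end{equation}
Write $dA=a\,d|A|$ with $a$ predictable and $|a|=1$, and fix $F\in\F_t$. The process $\one_Fa\one_{(t,T]}$ is a limit in $L^1(d\PP\,d|A|)$ of processes $K=\sum_{i<n}k_i\one_{(t_i,t_{i+1}]}$, where $\pi=\{t_i\}$ is a partition of $[t,T]$, $k_i$ is $\F_{t_i}$-measurable and $|k_i|\le\one_F$. For such $K$,
\[
\E\int K\cdot dA+\E\one_F|X_T|=\E\sum_{i<n}k_i\cdot(X_{t_{i+1}}-X_{t_i})+\E\one_F|X_T|\le\E\one_FS_\pi(X)\le4\,\E\one_FV_t.
\]
Passing to the limit proves \eqref{eq.pot}. With $t=0$ and \eqref{eq.Gamma}, this settles the case $p=1$.

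{\bf Step 3.} Let $p>1$. Take a bounded $\F_T$-measurable $\zeta\ge0$, and let $\zeta_t=\E_t\zeta$ be c\`adl\`ag. For a partition of $[0,T]$, put $B_i=\max_{j\le i}\zeta_{t_j}$ and $b_i=B_i-B_{i-1}$, with $B_{-1}=0$. By \eqref{eq.pot}, Lemma \ref{lem.V}(ii), \eqref{eq.hom} and Doob's inequality,
\begin{align*}
\E\Big[\sum_{i<n}\zeta_{t_i}\big(|A|_{t_{i+1}}-|A|_{t_i}\big)+\zeta|X_T|\Big]
&\le\E\sum_{i\le n}b_i\big(|A|_T-|A|_{t_i}+|X_T|\big)\le4\,\E\sum_{i\le n}b_iV_{t_i}\\
&\le4\Var_p(D)\|B_n\|_{L^q}\le4p\Var_p(D)\|\zeta\|_{L^q}.
\end{align*}
As the mesh tends to zero, the left-hand side converges to $\E[\int_0^T\zeta_{s-}\,d|A|_s+\zeta|X_T|]$. This equals $\E[\zeta\,\Gamma(X)]$, because $|A|$ is predictable. Hence $\|\Gamma(X)\|_{L^p}\le4p\Var_p(D)$, and \eqref{eq.Gamma} completes the proof.
\end{proof}

\begin{remark}
Hypothesis (H4) of \cite{KRS}, under which reflected BSDEs in $D$ are solved there, requires a square-integrable semimartingale whose distance from the complement of $D$ is bounded away from zero. Let $D^\varepsilon_t$ be the set of centres of closed balls of radius $\varepsilon$ contained in $D_t$. If these sets are nonempty, they form a region. By Theorem \ref{th.Hp}, a semimartingale in $\HH^2$ that keeps the distance $\varepsilon$ exists exactly when $\Var_2(D^\varepsilon)<\infty$.
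\end{remark}

\section{The Mokobodzki condition without integrability}

\begin{theorem}\label{th.BD}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $D$ has a semimartingale selection.
\item[(b)] $\lim_{c\to\infty}\sup_{H\in\A_0}\PP(G(H)>c)=0$.
\item[(c)] $\Var_1(D)<\infty$ under some probability measure $\QQ\sim\PP$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ be a semimartingale selection. By \eqref{eq.abel},
\[
G(H)\le\int_0^TH_{s-}\cdot dX_s+|X_T|,\qquad H\in\A_0.
\]
These integrals are bounded in probability, so (a) implies (b).

Assume (b). The set $\mathcal K$ of all $\xi\in L^\infty$ with $\xi\le G(H)$ for some $H\in\A_0$ is convex and contains $0$. Let $\QQ$ be given by (F3). Since $G(H)\wedge m\in\mathcal K$ for all $m$, monotone convergence gives (c).

Under (c), Theorem \ref{th.main} provides a selection which is a $\QQ$-semimartingale. It is then also a $\PP$-semimartingale.
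\end{proof}

We next consider a market with cash and $d$ assets, in which neither borrowing nor short selling is allowed. Let $\mathcal E'$ be the space of strategies $Y=(Y^0,\bar Y)$ with values in $\R\times\R^d$. The self-financing ones form the convex cone
\[
\mathcal S:=\{Y\in\mathcal E':\ \Delta Y^0_t+\sigma_t(\Delta\bar Y_t)\le0\ \text{ for all }t\}.
\]
Let $I\in\mathcal E'$ be the constant process $(1,\dots,1)$. Inequalities between vectors are understood coordinatewise. The terminal amounts of cash available to a long-only investor with endowment $I$ form the set
\[
\mathcal K:=\{1+Y^0_T:\ Y\in\mathcal S,\ I+Y\ge0\}.
\]

\begin{theorem}\label{th.long}
The set $\mathcal K$ is bounded in probability if and only if there are a selection $X$ and a strictly positive c\`adl\`ag supermartingale $Z^0$ such that $Z^0X^1,\dots,Z^0X^d$ are nonnegative supermartingales. Every such $X$ is a semimartingale.
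\end{theorem}

\begin{proof}
Suppose that $X$ and $Z^0$ exist, and put $Z=(Z^0,Z^0X)$. The paths of $Z^0$ are a.s.\ bounded away from zero, so $X$ is a semimartingale by It\^o's formula. Let $Y\in\mathcal S$ and $I+Y\ge0$. At each trade, $Z_t\cdot\Delta Y_t\le0$. Between trades, $\E[Z_t\cdot(I+Y_t)]$ does not increase. Hence $\E[Z^0_T(1+Y^0_T)]\le\sum_j\E Z^j_0$, and $\mathcal K$ is bounded in probability.

Conversely, suppose that $\mathcal K$ is bounded in probability. It is a convex subset of $L^\infty$ containing $0$. By (F3), $c:=\sup_{\xi\in\mathcal K}\E^\QQ\xi<\infty$ for some $\QQ\sim\PP$. By scaling,
\begin{equation}\label{eq.scale}
\E^\QQ(\lambda+Y^0_T)\le c\lambda\qquad\text{if }\lambda\ge0,\ Y\in\mathcal S,\ \lambda I+Y\ge0.
\end{equation}
The case $\lambda=0$ follows by letting $\lambda\downarrow0$. For $W\in\mathcal E'$, define
\[
\Phi(W):=\inf\big\{c\lambda-\E^\QQ(\lambda+Y^0_T-W^0_T):\ \lambda\ge0,\ Y\in\mathcal S,\ W\le\lambda I+Y\big\}.
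\]
Since $W$ is bounded, $\Phi(W)<\infty$. Adding feasible pairs $(\lambda,Y)$ for $W$ and $-W$ and using \eqref{eq.scale}, we get $\Phi(W)>-\infty$. Thus $\Phi$ is a real sublinear functional. Choose a linear $\ell\le\Phi$. Taking $\lambda=0$ in the definition of $\Phi$, we obtain
\begin{equation}\label{eq.long}
\ell(Y)\le0\quad(Y\in\mathcal S),\qquad\ell(W)\ge\E^\QQ W^0_T\ge0\quad(W\ge0).
\end{equation}

Let $e_0,\dots,e_d$ be the standard basis. Let $Z^j_t\ge0$ be the density, with respect to $\PP$, of the positive functional $\mu^j_t(f):=\ell(fe_j\one_{[t,T]})$ on $L^\infty(\F_t)$. For $s<t$ and $F\in\F_s$, positivity gives
\[
\E\one_FZ^j_t\le\mu^j_t(\one_F)\le\mu^j_s(\one_F).
\]
Restricting $F$ to sets on which the singular part of $\mu^j_s$ vanishes, we get $\E_sZ^j_t\le Z^j_s$. In the same way, \eqref{eq.long} gives $Z^0_T\ge\E_T(d\QQ/d\PP)>0$. So each $Z^j$ is a supermartingale, and $Z^0_t>0$ a.s.

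Put $x_t=(Z^1_t,\dots,Z^d_t)/Z^0_t$. Choose $F_m\in\F_t$ increasing to $\Omega$ on which the singular parts of all the $\mu^j_t$ vanish. For $k$ as in Lemma \ref{lem.in}, the strategy $(-\sigma_t(k),k)\one_{[t,T]}$ belongs to $\mathcal S$. By \eqref{eq.long},
\[
\E\big[Z^0_t(k\cdot x_t-\sigma_t(k))\big]\le0,
\]
and therefore $x_t\in D_t$ a.s. Finally, replace each $Z^j_t$, $t<T$, by its right limit along $\mathbb T$. We obtain nonnegative c\`adl\`ag supermartingales, and $Z^0$ is strictly positive because $Z^0_T>0$. By property (b) of a region, $X=(Z^1,\dots,Z^d)/Z^0$ is a selection.
\end{proof}

\section{An explicit selection}

The selection in Theorem \ref{th.main} comes from the Hahn--Banach theorem. We now give one by a formula. Like the value of a Dynkin game, at time $t$ it depends only on the sets $D_s$ with $s\ge t$.

Assume that $\Var_1(D)<\infty$. Let $B$ be the open unit ball of $\R^d$, with volume $|B|$. For an $\F_t$-measurable $\eta$ with values in $B$, put
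\[
J_t(\eta):=\esssup\{\E_tG(H):\ H\in\A,\ H=0\text{ on }[0,t),\ |\eta+H|\le1\}.
\]
Then $0\le J_t(\eta)\le2V_t$. For a constant $\theta\in B$, the process $J(\theta)$ is a supermartingale, by the proof of Lemma \ref{lem.V}(i).

\begin{theorem}\label{th.expl}
For each $t$, the map $\theta\mapsto J_t(\theta)$ has a continuous version on $B$. The right limits along $\mathbb T$ of
\[
Y_t:=\frac{d+1}{|B|}\int_BJ_t(\theta)\,\sgn\theta\,d\theta
\]
form a semimartingale selection $\widehat Y$, and $R_t(\widehat Y)\le2(d+1)V_t$ for all $t$. Consequently, Theorem \ref{th.Hp} holds for $\widehat Y$, with $2(d+1)$ in place of $4$.
\end{theorem}

\begin{proof}
{\bf Step 1.} Taking convex combinations of strategies, we see that
\begin{equation}\label{eq.conc}
J_t(\lambda\eta+(1-\lambda)\eta')\ge\lambda J_t(\eta)+(1-\lambda)J_t(\eta')
\end{equation}
for every $\F_t$-measurable $\lambda\in[0,1]$. With $\lambda$ an indicator, this gives $J_t(\eta)=J_t(\eta')$ on $\{\eta=\eta'\}$.

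Let $|\eta|,|\eta'|\le r<1$, and put $\eta''=\eta'+\frac{1-r}2\sgn(\eta'-\eta)\in B$. Then $\eta'=\lambda\eta''+(1-\lambda)\eta$ with $0\le\lambda\le\min\{1,2|\eta-\eta'|/(1-r)\}$. By \eqref{eq.conc}, $J_t(\eta)-J_t(\eta')\le2\lambda V_t$. By symmetry,
\begin{equation}\label{eq.lip}
|J_t(\eta)-J_t(\eta')|\le\frac{4V_t}{1-r}\,|\eta-\eta'|.
\end{equation}
So the values of $J_t$ at rational points extend a.s.\ to a locally Lipschitz function on $B$. Approximating $\eta$ by simple variables on $\{|\eta|\le r\}$, we see that $J_t(\eta)$ is the value of this function at $\eta$.

{\bf Step 2.} By the theorems of Rademacher and Fubini, for almost every $\theta$ the gradient $\nabla J_t(\theta)$ exists a.s. Fix such a $\theta$. Let $k$ be $\F_t$-measurable, with $k$ and $\sigma_t(k)$ bounded. Adding the trade $\varepsilon k$ at time $t$ to a strategy gives, for small $\varepsilon>0$,
\[
J_t(\theta)\ge J_t(\theta+\varepsilon k)-\varepsilon\sigma_t(k).
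\]
Hence $k\cdot\nabla J_t(\theta)\le\sigma_t(k)$, and $\nabla J_t(\theta)\in D_t$ a.s.\ by Lemma \ref{lem.in}.

Consider the probability density $\varphi(\theta)=(d+1)(1-|\theta|)/|B|$ on $B$. By \eqref{eq.lip}, the function $\varphi J_t$ is Lipschitz, and it vanishes on $\partial B$. Integrating by parts,
\[
Y_t=-\int_BJ_t\nabla\varphi\,d\theta=\int_B\varphi\,\nabla J_t\,d\theta.
\]
Since $D_t$ is closed and convex, $Y_t\in D_t$ a.s.

{\bf Step 3.} For a partition $\pi$ of $[t,T]$, the nonnegative supermartingale $J(\theta)$ satisfies $\E_tS_\pi(J(\theta))=J_t(\theta)$. Therefore
\[
\E_tS_\pi(Y)\le\frac{d+1}{|B|}\int_BJ_t(\theta)\,d\theta\le2(d+1)V_t.
\]
Lemma \ref{lem.reg} and Rao's theorem give the assertion about $\widehat Y$. The proof of Theorem \ref{th.Hp} uses no property of the selection other than \eqref{eq.main}, so it applies with the new constant.
\end{proof}

\section{Two examples in the plane}\label{sec.ex}

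In both examples $T=1$, and $D$ is deterministic, bounded and c\`adl\`ag in the Hausdorff metric. On the one-point probability space, semimartingales are c\`adl\`ag functions of finite variation.

\begin{example}[Normal reflection]
Let $\alpha_n=\sum_{j=1}^n(-1)^j/j$ and $u_n=(\cos\alpha_n,\sin\alpha_n)$, for $0\le n\le\infty$. Put $D_1=\{u_0\}$, let $D_0$ be the segment $[-u_\infty,u_\infty]$, and let
\[
D_t=[-u_n,u_n]\qquad\text{for }t\in\big[\tfrac1{n+1},\tfrac1n\big),\ n\ge1.
\]
The function equal to $0$ on $[0,1)$ and to $u_0$ at $1$ is a selection of finite variation.

The backward equation with zero generator and normal reflection must start from $u_0$. Its solution is constant on each of the above intervals, and its left limit at $1/n$ is the projection of its value at $1/n$ onto $[-u_n,u_n]$. So on the $n$th interval it equals $r_nu_n$, where $r_n=\prod_{j\le n}\cos(1/j)$. Its jump at $1/n$ has length $r_{n-1}\sin(1/n)$. Since $\inf_nr_n>0$, the solution has infinite variation.
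\end{example}

For deterministic sets and a finite set of times $S=\{s_1<\dots<s_l\}$, let
\[
\lambda(S):=\inf\Big\{\sum_{i<l}|x_{i+1}-x_i|:\ x_i\in D_{s_i}\Big\}.
\]
Define the \emph{$m$-point variation} of $D$ as the supremum of $\sum_j\lambda(S_j)$ over finite families with $\#S_j\le m$ and $\max S_j\le\min S_{j+1}$. For $D_t=[L_t,U_t]$ and $m=2$, this is the mean co-variation of \cite{KR} with $p=1$.

\begin{example}[Finitely many sets at a time]
We construct a region which has finite $m$-point variation for every $m$, but no semimartingale selection.

Let $E=[0,1]\times\{0\}$. For even $n$, let $E_n$ be the segment from $o_n=(0,0)$ to $(1,2^{-n})$. For odd $n$, let $E_n$ be the segment from $(0,2^{-n})$ to $o_n=(1,0)$. For $n\ge1$, divide $I_n=[1-2^{1-n},1-2^{-n})$ into $2^{n+1}$ equal half-open intervals. On these, let $D$ alternate between $E$ and $E_n$, starting with $E$. Put $D_1=E$.

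If $S\subset I_n$, then $\lambda(S)=0$, because $o_n\in E\cap E_n$. If only $\min S\in I_n$ is assumed, the left endpoints of the segments give $\lambda(S)\le(\#S-1)2^{-n}$. In a family $(S_j)$ as above, at most one set starts in $I_n$ and ends outside it. Hence the $m$-point variation is at most $m-1$.

Let $x$ be a deterministic selection. The limit $x_{1-}$ is at distance at least $1/2$ from $(0,0)$ or from $(1,0)$. So, for infinitely many $n$, we have $|x_t-o_n|\ge1/3$ throughout $I_n$. A point of $E$ at distance at least $1/3$ from $o_n$ is at distance at least $2^{-n}/4$ from $E_n$. There are $2^n$ passages from $E$ to $E_n$ in $I_n$, so the variation of $x$ on each such $I_n$ is at least $1/4$. Thus no deterministic selection has finite variation.

By Theorem \ref{th.main}, applied on the one-point space, the cash flows of deterministic strategies with $|H|\le1$ are unbounded above. By Theorem \ref{th.BD}, $D$ has no semimartingale selection on any filtered probability space satisfying the usual conditions.
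\end{example}

\begin{thebibliography}{99}

\bibitem{AGGT} C.~J. Argue, A. Gupta, G. Guruganesh and Z. Tang, \emph{Chasing convex bodies with linear competitive ratio}, arXiv:1905.11877.

\bibitem{BCKM} G. Benedetti, L. Campi, J. Kallsen and J. Muhle-Karbe, \emph{On the existence of shadow prices}, Finance Stoch. 17 (2013), 801--818.

\bibitem{Bis} J.-M. Bismut, \emph{Sur un probl\`eme de Dynkin}, Z. Wahrsch. Verw. Gebiete 39 (1977), 31--53.

\bibitem{CK} J. Cvitani\'c and I. Karatzas, \emph{Backward stochastic differential equations with reflection and Dynkin games}, Ann. Probab. 24 (1996), 2024--2056.

\bibitem{DM} C. Dellacherie and P.-A. Meyer, \emph{Probabilities and Potential B}, North-Holland, 1982.

\bibitem{GK} M. Goemans and J. Kleinberg, \emph{An improved approximation ratio for the minimum latency problem}, Math. Programming 82 (1998), 111--124.

\bibitem{JK} E. Jouini and H. Kallal, \emph{Martingales and arbitrage in securities markets with transaction costs}, J. Econom. Theory 66 (1995), 178--197.

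\bibitem{KP} C. Kardaras and E. Platen, \emph{On the semimartingale property of discounted asset-price processes}, Stochastic Process. Appl. 121 (2011), 2678--2691.

\bibitem{KRS} T. Klimsiak, A. Rozkosz and L. S{\l}omi\'nski, \emph{Reflected BSDEs in time-dependent convex regions}, Stochastic Process. Appl. 125 (2015), 571--596.

\bibitem{KR} T. Klimsiak and M. Rzymowski, \emph{A quantitative characterization of the Mokobodzki condition}, arXiv:2609.16259.

\bibitem{KM} C. K\"uhn and A. Molitor, \emph{Semimartingale price systems in models with transaction costs beyond efficient friction}, Finance Stoch. 26 (2022); arXiv:2001.03190.

\bibitem{PeP} T. Pennanen and A.-P. Perkki\"o, \emph{Dual spaces of cadlag processes}, arXiv:1803.00911.

\bibitem{PZ} T. Pham and J. Zhang, \emph{Some norm estimates for semimartingales}, Electron. J. Probab. 18 (2013), no. 109.

\bibitem{Pro} P. Protter, \emph{Stochastic Integration and Differential Equations}, 2nd ed., Springer, 2004.

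\bibitem{Rao} K.~M. Rao, \emph{Quasi-martingales}, Math. Scand. 24 (1969), 79--92.

\bibitem{RW} R.~T. Rockafellar and R.~J.-B. Wets, \emph{Variational Analysis}, Springer, 1998.

\bibitem{Sel} M. Sellke, \emph{Chasing convex bodies optimally}, arXiv:1905.11968.

\bibitem{Yan} J.-A. Yan, \emph{Caract\'erisation d'une classe d'ensembles convexes de $L^1$ ou $H^1$}, S\'eminaire de Probabilit\'es XIV, Springer, 1980, 220--222.

\bibitem{YH} K. Yosida and E. Hewitt, \emph{Finitely additive measures}, Trans. Amer. Math. Soc. 72 (1952), 46--66.

\end{thebibliography}

\end{document}
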